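\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\mathsf{d}}

\title{Sums of Cusp Form Coefficients Along Cubic Sequences}
\author{Claude}
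\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(n)$ be the normalized coefficients of a holomorphic cusp form of weight $k\geq 2$, and let $F$ be an irreducible monic binary cubic form. Using the functional equation of the Siegel Eisenstein series on $\mathrm{Sp}_6$, we prove that $\sum_{n\leq X}A(|F(n,m)|)$ has a power saving for all but $O(X^{1/3+\eta})$ of the integers $m\leq X^{2/3}$. This gives cancellation along sets of cubic values which are thinner than the squares.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Hooley}, Hooley gives an asymptotic formula with a power saving for $\sum_{n\leq X}d(n^2+h)$, and Bykovskii~\cite{Bykovskii} reduces its error term to $O(X^{2/3+\epsilon})$. The study of the same sum for a cusp form
\[
f(z)=\sum_{n\geq1}A(n)n^{(k-1)/2}e(nz)\in S_k(\Gamma_0(N),\chi)
\]
begins with Blomer~\cite{Blomer08}. Templier and Tsimerman~\cite{TT} treat smoothed versions, and Kuan, Lowry-Duda, and Walker~\cite{KLW} lower Blomer's exponent for the sharp cutoff from $\frac67$ to $\frac34$.

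These results on cusp forms rest on the modularity of $\sum e(n^2z)$ or on the related theory of Sali\'e sums. Neither has a known counterpart in degree three, and no power saving is known along any irreducible cubic polynomial in one variable. Sieve methods save a power of the logarithm, even after absolute values are inserted; see Woo~\cite{Woo}.

It is therefore natural to average over a family of polynomials and to ask how small the family can be. Chatzakos and Sofos~\cite{CS} obtain square-root cancellation for random polynomials. For thinner families, say that a set of $H^\alpha$ polynomial values of size $H$ has \emph{exponent} $\alpha$. For the divisor function, Greaves~\cite{Greaves} treats binary cubic forms, which have exponent $\frac23$. Daniel~\cite{Daniel} treats binary quartic forms, which have exponent $\frac12$, as do the squares. Leung and Pandey~\cite{LP} obtain a power saving for $m^4+n^4$ and propose base change as a route to cusp forms. Below exponent $\frac12$, the hyperbola method involves moduli larger than the number of terms. Results in that range are known for split cubics such as $(n-m)n(n+m)$, for instance in~\cite{Blomer17,MRSTT}, but their proofs use the factorization.

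In this paper, we treat irreducible cubics down to exponent $\frac49$. Let $K$ be a cubic field with ring of integers $\cO$, and fix a norm $|\cdot|$ on $K\otimes\R$. Each $\kappa\in\cO\smallsetminus\Z$ gives an irreducible monic cubic $P_\kappa(n)=\Nm_{K/\Q}(n+\kappa)$.

\begin{theorem}\label{thm:main}
Let $f\in S_k(\Gamma_0(N),\chi)$ with $k\geq2$. For each $\eta>0$ there is $\delta>0$ such that
\[
\sum_{n\leq X}A(|P_\kappa(n)|)\ll_{f,K,\eta}X^{1-\delta}
\]
for all $\kappa\in\cO\smallsetminus\Z$ with $|\kappa|\leq X^{2/3}$, apart from those in $O_{f,K,\eta}(X^{1/3+\eta})$ classes modulo $\Z$.
\end{theorem}

There are $\asymp X^{4/3}$ classes in all. The exceptional set is small enough that we may restrict to the multiples of a single element.

\begin{corollary}\label{cor:main}
Let $F(n,m)$ be an irreducible integral binary cubic form which is monic in $n$, such as $n^3+2m^3$. For each $\eta>0$ there is $\delta>0$ such that, for $X^{1/3+\eta}\leq M\leq X^{2/3}$,
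\[
\sum_{m\leq M}\Big|\sum_{n\leq X}A(|F(n,m)|)\Big|\ll_{f,F,\eta}MX^{1-\delta}.
\]
\end{corollary}

At the lower endpoint, this involves $X^{4/3+\eta}$ values of size $X^3$. We deduce Theorem~\ref{thm:main} by base change from a uniform version of the following estimate, which shows square-root cancellation on average. For $\mu\in K$, write $\mu=r(\mu)+\mu^0$ with $r(\mu)=\frac13\Tr\mu$.

\begin{theorem}\label{thm:mean-square}
Let $\Pi$ be a unitary cuspidal representation of $\mathrm{GL}_2$ over $K$, tempered at every place, with Hecke eigenvalues $\lambda$. For $W\in C_c^\infty(\frac12,2)$ and $\epsilon>0$,
\[
\sum_{\substack{\kappa\in\cO/\Z\\|\kappa^0|\leq X^{2/3}}}
\Big|\sum_{\mu\in\kappa+\Z}\lambda(\mu)W\Big(\frac{r(\mu)}X\Big)\Big|^2\ll_{\Pi,W,\epsilon}X^{7/3+\epsilon}.
\]
\end{theorem}

Our method does not decide whether a given cubic is exceptional, so the problem for a single polynomial remains open. It also does not improve the error term for quadratic polynomials.

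\section{Outline of Paper}

By Parseval's identity, the sum in Theorem~\ref{thm:mean-square} is a mean square over the unipotent group $\{\Tr x=0\}$ in $\mathrm{SL}_2(K\otimes\R)\subset\mathrm{Sp}_6(\R)$. This group fixes a rational Lagrangian subspace whose orbit under $\mathrm{SL}_2(K\otimes\R)$ is open. That fact is special to degree three, and it underlies the triple product integrals of Garrett~\cite{Garrett} and Piatetski-Shapiro and Rallis~\cite{PSR}. We use it to majorize our sum by an average $\cS(D,B)$ over all rational Lagrangians of height at most $D$, where $B$ is a frequency and $X=D^2B$. The objects involved are set up in \S\ref{sec:distributions}.

We prove two inequalities for $\cS(D,B)$. The first, in \S\ref{sec:average}, comes from the automorphy of $\Pi$ and lowers $B$. The second, in \S\ref{sec:eisenstein}, comes from the Siegel Eisenstein series and replaces $D$ by $B^2/D$. In \S\ref{sec:iteration} we alternate them until we reach the self-dual point $D=B$. This scheme is modeled on Heath-Brown's proof of the quadratic large sieve~\cite{HB}, and our division into near and distant pairs follows the bilinear method of restriction theory, as in~\cite{BG}. The arithmetic results are deduced in \S\ref{sec:sharp}.

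Throughout, $C$ denotes a constant which may change from line to line.

\section{Automorphic Distributions}\label{sec:distributions}

\subsection{The Group}
Let $V=K\otimes\R$ and $G=\mathrm{SL}_2(V)$. The group $G$ acts on columns $(p,u)\in V^2$, preserving the form $\Tr(pu'-p'u)$, and on slopes $y=p/u$ by fractional linear maps. We write $u$ in a basis of $\cO$ and $p$ in the trace-dual basis, and from now on we use the resulting Euclidean norms. Then $V^2=\R^6$ and $G\subset\mathrm{Sp}_6(\R)$. Put $\Gamma=G\cap\mathrm{Sp}_6(\Z)$ and, for $x\in V$ and $r>0$,
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
\dd(r)=\begin{pmatrix}r^{1/2}&0\\0&r^{-1/2}\end{pmatrix}.
\]
Let $Y(g)=\min_{\gamma\in\Gamma}\|\gamma g\|^2\geq1$. By reduction theory,
\begin{equation}\label{eq:reduction}
g\in\Gamma\varsigma\,\dd(Y(g))h_0,
\end{equation}
with $\varsigma$ in a fixed finite subset of $\mathrm{SL}_2(K)$ and $h_0$ in a fixed compact set. The set $Y(g)>Y$ has measure $O(Y^{-3})$ in $\Gamma\backslash G$.

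\subsection{Admissible Families}
Let $\Pi$ be as in Theorem~\ref{thm:mean-square}. We describe it by distributions, as in~\cite{MS}. Write $\Pi_\infty$ as a quotient of the principal series induced from $(\nu',\nu)$. The quasi-character $\nu$ of $V^\times$ has positive exponent at discrete series places and is unitary at the others. Thus there is $\sigma\geq0$ with $|\nu(r)|=r^\sigma$ for $r>0$ and $\nu(\mu)\ll|\mu|^\sigma$.

We call a continuous family $(\tau_g)_{g\in G}$ of distributions on $V$ \emph{admissible} if it has the following properties, in which $\jmath$, $q_0$, and the implied constants depend only on $\Pi$ and $\epsilon$.
\begin{enumerate}
\item[(T1)] We have $\tau_{\gamma g}=\tau_g$ for $\gamma$ in a subgroup $\Gamma'\subset\Gamma$ of finite index. If $h$ has bottom row $(c,d)$, then $\tau_{gh}(y)=\jmath(cy+d)\tau_g(hy)$ wherever $cy+d\in V^\times$. Here $\jmath$ is a quasi-character with $|\jmath(r)|=r^{-3-2\sigma}$.
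\item[(T2)] If $\varphi$ is supported in the unit ball, then $\tau_g(\varphi)\ll\|\varphi\|_{C^{q_0}}Y(g)^{-10}$.
\item[(T3)] For $\gamma\in\Gamma$ and $\mu_0\in V$,
\[
\tau_\gamma(y)=\sum_{\mu\in K^\times}c_\gamma(\mu)\nu(\mu)e(-\Tr\mu y),\qquad
\sum_{|\mu-\mu_0|\leq1}|c_\gamma(\mu)|\ll(1+|\mu_0|)^\epsilon.
\]
\end{enumerate}
All estimates up to the end of \S\ref{sec:iteration} are uniform over admissible families. We extend $\lambda$ by zero to non-integral ideals.

\begin{lemma}\label{lem:family}
For each nonzero ideal $\fb\subset\cO$ there is an admissible family with $[\Gamma:\Gamma']\ll(\Nm\fb)^C$ and $c_1(\mu)=(\Nm\fb)^{-C}\lambda(\mu\fb^{-1})$.
\end{lemma}

\begin{proof}
Let $w$ be the Weyl element. To $\varphi\in C_c^\infty(V)$ attach the section supported on the big cell with value $\varphi(y)$ at $wn(-y)$. Tensor its image in $\Pi_\infty$ with the finite newvector, translated by a diagonal idele so that its Whittaker coefficients are $\lambda(\mu\fb^{-1})|\Nm\mu|^{-1/2}$. Let $\tau_g(\varphi)$ be the value of the resulting cusp form at $g$.

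The transformation law in (T1) is the action on the principal series, and the level of the finite vector divides $\fb$ times a fixed ideal. The Jacquet integral of our section at $\operatorname{diag}(\mu,1)$ equals $\nu(\mu)|\Nm\mu|^{1/2}\int\varphi(y)e(\Tr\mu y)\,dy$. After replacing $\mu$ by $-\mu$, this gives the expansions in (T3) and the formula for $c_1$ up to a scalar.

It remains to check the two bounds with a loss of $(\Nm\fb)^{O(1)}$, which we then divide out. For (T2), use the rapid decay of cusp forms; the translation changes heights by at most $(\Nm\fb)^{O(1)}$. For (T3), the Iwasawa decomposition reduces the finite Whittaker function at $\gamma$ to those of finitely many fixed vectors, dilated by an idele whose numerator and denominator have norm $O(\Nm\fb)$. By temperedness, these fixed Whittaker functions are $O(|x|^{1/2-\epsilon})$ at $\operatorname{diag}(x,1)$, and they are supported on a fixed fractional ideal.
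\end{proof}

\subsection{Lagrangians}
Let $\cL$ be the Grassmannian of Lagrangians in $\R^6$. A symmetric matrix $Z$ has graph $L_Z=\{(Zu,u)\}\in\cL$, and we regard each $y\in V$ as such a matrix. Let $J(h,L)$ be the factor by which $h\in\mathrm{Sp}_6(\R)$ expands volume on $L$.

Let $\omega$ be the projective Weil representation on $L^2(\R^3)$, normalized so that $\omega(n(x))$ multiplies by $e(\frac12\Tr xu^2)$. For a Schwartz function $\phi$, put $\ell_L(\phi)=\int\omega(h)\phi$, where $h\in\mathrm U(3)$ takes $L$ to $\{p=0\}$. This is defined up to a unimodular factor independent of $\phi$, and we suppress such factors. We have
\begin{gather}
\ell_{hL}(\omega(h)\phi)=J(h,L)^{1/2}\ell_L(\phi),\label{eq:jacobian}\\
\ell_{L_Z}(\phi)=\det(1+Z^2)^{1/4}\int\phi(u)e(-\tfrac12u^{T}Zu)\,du.\label{eq:chart}
\end{gather}

For an \emph{amplitude} $a\in C_c^\infty(V^\times\times V)$ and $B\geq1$, define
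\begin{equation}\label{eq:psi}
\psi_g[a,B](u)=B^{-\sigma}\int_V a\Big(\frac u{\sqrt B},y\Big)e(\tfrac12\Tr yu^2)\,\tau_g(y)\,dy,
\end{equation}
and let $\Sigma(a)=\{(yu,u):(u,y)\in\supp a\}$. We say that $a$ is \emph{regular} if it is supported in a fixed compact set and $\partial^\alpha a\ll_\alpha R^{|\alpha|}$ for some $R\leq B^{1/10}$. A quantity is \emph{negligible} if it is $O_j(B^{-j}Y(g)^{-10})$ for all $j$. For a function of $u$, we require this in every Schwartz seminorm.

\begin{lemma}\label{lem:psi}
Let $a$ be supported in a fixed compact set, and write $\psi_g=\psi_g[a,B]$.
\begin{enumerate}
\item[a.] Each Schwartz seminorm of $\psi_g$ is $O(B^C\|a\|_{C^q}Y(g)^{-10})$ for some $C$ and $q$. So is $\ell_L(\psi_g)$, uniformly in $L$.
\item[b.] If $a$ is regular, then $\ell_L(\psi_g)$ is negligible unless $L$ passes within $O(B^{-1/4})$ of $\Sigma(a)$. For bounded $h\in\mathrm{Sp}_6(\R)$, the function $\omega(h)\psi_g$ is negligible outside an $O(B^{1/4})$-neighborhood of the $u$-projection of $\sqrt B\,h\Sigma(a)$.
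\item[c.] Suppose that $a$ is regular, that $h\in G$ is bounded, and that $hy$ is bounded on $\supp a$. Then $\omega(h)\psi_{gh}=\psi_g[\tilde a,B]$ up to a negligible error, where $\tilde a$ is regular with the same $R$. If $h$ is upper triangular, there is no error and regularity is not needed.
\item[d.] For some $q$, we have $\|\psi_g\|_2\ll B^{3/4}\|a\|_{C^q}$. If $g=\gamma n(x)\dd(1/Y)$ with $\gamma\in\Gamma$ and $Y\geq1$, then also $\|\psi_g\|_\infty\ll Y^{3/2}(BY)^\epsilon\|a\|_{C^q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (T1) and (T2). For (b), integration by parts shows that the inner product of $\psi_g$ with a Gaussian wave packet is negligible, with rapid decay, when the center of the packet is farther than $B^{1/4}$ from $\sqrt B\,\Sigma(a)$. Expand $\psi_g$ in wave packets. The operator $\omega(h)$ moves their centers by $h$, and $\ell_L$ decays rapidly with the distance from the center to $L$.

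For (c), put $j=cy+d$ and factor
\[
hn(y)=n(hy)\operatorname{diag}(j^{-1},j)\,\bar n(c/j).
\]
The operator $\omega(\bar n(c/j))$ is the Fourier multiplier $e(-\frac12\Tr cp^2/j)$, and $a(\cdot/\sqrt B,y)$ has frequencies of size $R/\sqrt B$. Taylor expansion replaces the multiplier by an asymptotic series of differential operators, which preserve supports. The other two factors are a dilation and multiplication by $e(\frac12\Tr (hy)u^2)$. Now apply (T1) and substitute $hy$ for $y$. If $c=0$, no expansion is needed.

For (d), Fourier expansion reduces us to $a=a_1(u)a_2(y)$. Take $\varphi$ supported in the unit ball with $|\widehat\varphi|\geq1$ on a large ball. By (T1) and (T2) at $gn(y)\dd(1/B)$, the convolution of $a_2\tau_g$ with $B^3\varphi(B\,\cdot)$ is $O(B^{3/2+\sigma})$. It has bounded support, so Plancherel gives
\[
\int_{|\mu|\ll B}|\widehat{a_2\tau_g}(\mu)|^2\,d\mu\ll B^{3+2\sigma}.
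\]
The substitution $\mu=-u^2/2$ has Jacobian $\asymp B^{3/2}$ on the support, which proves the first bound. For the second, (T1) and (T3) give
\[
\psi_g(u)\ll\|a\|_{C^q}\,Y^{-3/2}\sum_\mu|c_\gamma(\mu)|\Big(\frac{|\mu|}{BY}\Big)^\sigma\Big(1+\Big|\frac{u^2}2-\frac\mu Y\Big|\Big)^{-q},
\]
and the sum is $O(Y^3(BY)^\epsilon)$.
\end{proof}

\section{An Average Over Lagrangians}\label{sec:average}

Let $\cL_g$ be the set of Lagrangians which are rational for the lattice $g^{-1}\Z^6$, and let $H_g(L)$ be the covolume of $L\cap g^{-1}\Z^6$. The lattice $\Z^6$ has $O(D^4)$ rational Lagrangians of height at most $D$ by~\cite{FMT}. Hence, for all $D>0$,
\begin{equation}\label{eq:count}
\#\{L\in\cL_g:H_g(L)\leq D\}\ll D^4Y(g)^6.
\end{equation}
With $dg$ the invariant probability measure on $\Gamma'\backslash G$, define
\[
\cS(a;D,B)=\int\sum_{\substack{L\in\cL_g\\H_g(L)\leq D}}|\ell_L(\psi_g[a,B])|^2\,dg.
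\]
Lemma~\ref{lem:psi}(a) and~\eqref{eq:count} give the trivial bound
\begin{equation}\label{eq:trivial}
\cS(a;D,B)\ll D^4B^C\|a\|_{C^q}^2.
\end{equation}
Our main technical result, proved in \S\ref{sec:iteration}, is the following.

\begin{theorem}\label{thm:S}
For any amplitude $a$ and any $\epsilon>0$, we have $\cS(a;D,B)\ll_{a,\epsilon}D^4B^\epsilon$ whenever $D\geq B\geq1$.
\end{theorem}

We also need a maximal version of $\cS$. Given a compact set $\Omega\subset V^\times\times V$ and an integer $q$, let $\cM(g,L)$ be the supremum of $|\ell_L(\psi_g[a,B])|$ over all $a$ supported in $\Omega$ with $\|a\|_{C^q}\leq1$. Let $\cS^*(D,B)$ be the corresponding average of $\cM(g,L)^2$.

\begin{lemma}\label{lem:maximal}
Let $\mathcal B(D,B)$ be increasing in $D$ with $\mathcal B(2D,B)\ll\mathcal B(D,B)$. Suppose that $\cS(a;D,B)\ll_a\mathcal B(D,B)$ for every $a$. Then there is a $q$, independent of $\Omega$, for which $\cS^*(D,B)\ll_\Omega\mathcal B(D,B)$.
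\end{lemma}

\begin{proof}
By~\eqref{eq:trivial}, each $(\cS/\mathcal B)^{1/2}$ is a continuous seminorm in $a$. By Banach--Steinhaus, there is a $q_1$ with $\cS\ll\mathcal B\|a\|_{C^{q_1}}^2$ for all $a$ supported in one fixed ball. The upper triangular group acts transitively on $V^\times\times V$, and a fixed element of it changes heights by a bounded factor. So Lemma~\ref{lem:psi}(c) and a partition of unity give the same bound, with the same $q_1$, for any compact support. Finally, expand the amplitude in the definition of $\cM$ as a fixed cutoff times a Fourier series, and apply Minkowski's inequality with $q=q_1+7$.
\end{proof}

We now lower the frequency. Fix $\varpi\in C_c^\infty(V)$ with $\sum_{x\in\cO}\varpi(y-x)=1$. For $0<\rho\leq1$ and $Q\in\rho\cO$, put $a_Q(u,y)=a(u,y)\varpi((y-Q)/\rho)$. There are $O(\rho^{-3})$ nonzero pieces.

\begin{proposition}\label{prop:rescale}
Fix $a$, $q$, and $\delta>0$, and suppose that $B^{\delta-1}\leq\rho\leq1$. For a suitable $\Omega$, we have
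\begin{align}
\cS(a;D,B)&\ll D^4+\sum_tt^2\,\cS^*\Big(\frac{CD}{t\sqrt\rho},\rho B\Big),\label{eq:rescale1}\\
\sum_Q\cS(a_Q;D,B)&\ll D^4+\rho^2\sum_tt^3\,\cS^*\Big(\frac{CD}{t\sqrt\rho},\rho B\Big),\label{eq:rescale2}
\end{align}
where $t$ runs over the powers of $2$ in $[1,\rho^{-2}]$.
\end{proposition}

The proof requires a geometric estimate. Let $s_1\geq s_2\geq s_3$ be the singular values of the projection $(p,u)\mapsto u$ on $L$. For a fixed compact set $\Sigma\subset V\times V^\times$, let $\mathcal E_t$ consist of those $L$ which meet $\Sigma$ and satisfy
\[
t\leq\max(1,s_2/\rho)\max(1,s_3/\rho)<2t.
\]

\begin{lemma}\label{lem:measure}
For any $L\in\cL$, the set of $x$ in the unit ball of $V$ with $\bar n(x)L\in\mathcal E_t$ has measure $O(\rho^3t^2)$.
\end{lemma}

\begin{proof}
Let $\Xi(x)$ be the determinant of the map $(p,u)\mapsto u+xp$ on $L$. It is a polynomial of degree at most three with bounded coefficients. On the set in question, $\Xi\ll s_2s_3\ll\rho^2t$ and $\nabla\Xi\ll s_2\ll\rho t$.

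We claim that one of $|\Xi|$, $|\nabla\Xi|$, and $|\det\nabla^2\Xi|$ is $\gg1$ wherever $\bar n(x)L$ meets $\Sigma$. By translation and compactness, it suffices to show that they do not all vanish at $x=0$ when $L$ meets $\Sigma$. If the projection has rank two and kernel spanned by $(p,0)$, then the linear part of $\Xi$ is a nonzero multiple of $\Tr xp^2$, and $p^2\neq0$. If it has rank one, its image is spanned by some $u\in V^\times$. The quadratic part of $\Xi$ is then a nonzero multiple of the discriminant of the form $\Tr xp^2$ on the plane $\Tr up=0$. Over $\mathbb C$, a nonzero diagonal form $\sum x_ip_i^2$ has no linear factor involving all three variables. Hence the map from $x$ to this binary form is an isomorphism, and $\nabla^2\Xi$ is nonsingular. This proves the claim.

The case $|\Xi|\gg1$ occurs only if $\rho^2t\gg1$, when there is nothing to prove. The points with $|\nabla\Xi|\gg1$ have measure $O(\rho^2t)$ and occur only if $\rho t\gg1$. Among the remaining points, those with $|\nabla\Xi|\asymp r$ lie in $O(1)$ balls of radius $O(r)$, so they have measure $O(r^2\cdot\rho^2t/r)$. Sum this over dyadic $r\ll\rho t$.
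\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rescale}]
Put $h_Q=n(Q)\dd(\rho)$ and $a_Q'(u,y)=a(u,Q+\rho y)\varpi(y)$. The $a_Q'$ are bounded in $C_c^\infty$, and (T1) gives
\[
\psi_g[a_Q,B]=\rho^{3/4}\omega(h_Q)\psi_Q,\qquad\psi_Q=\psi_{gh_Q}[a_Q',\rho B].
\]
Choose $\Sigma$ to contain a fixed neighborhood of every $\Sigma(a_Q')$, and write $L_Q'=h_Q^{-1}L$. By Lemma~\ref{lem:psi}(b) and~\eqref{eq:count}, the terms for which $L_Q'$ misses $\Sigma$ contribute $O(D^4)$, as will all later negligible errors. Otherwise $L_Q'\in\mathcal E_t$ for some $t=t_Q$, and $s_1\gg1$. Thus
\[
\frac{H_g(L)}{H_{gh_Q}(L_Q')}=J(h_Q,L_Q')\asymp\prod_i\max(\rho^{-1/2}s_i,\rho^{1/2})\asymp\rho^{1/2}t_Q,
\]
and~\eqref{eq:jacobian} gives
\begin{equation}\label{eq:piece}
|\ell_L(\psi_g[a_Q,B])|^2\asymp\rho^2t_Q|\ell_{L_Q'}(\psi_Q)|^2.
\end{equation}

The intersection of $L_Q'$ with a small fixed neighborhood of $\Sigma$ has volume $\gg1$. Its image under $\rho^{1/2}h_Q$ is a bounded subset of $L$ of volume $\gg\rho^2t_Q$ on which $p/u=Q+O(\rho)$. These images have bounded overlap, so $\sum_Q\rho^2t_Q\ll1$. By Cauchy--Schwarz, up to negligible terms,
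\begin{equation}\label{eq:whole}
|\ell_L(\psi_g[a,B])|^2\ll\sum_Q|\ell_{L_Q'}(\psi_Q)|^2.
\end{equation}

Now fix $Q$ and $t$, and replace $gh_Q$ by $g$. For $x$ in a small fixed ball, Lemma~\ref{lem:psi}(c) gives $\ell_{L'}(\psi_Q)\ll\cM(g\bar n(x),\bar n(x)^{-1}L')$ up to a negligible error. We average over $x$, replace $g\bar n(x)$ by $g$, and apply Lemma~\ref{lem:measure} to get
\[
\int\sum_{\substack{L'\in\cL_g\cap\mathcal E_t\\H_g(L')\ll D/(t\sqrt\rho)}}|\ell_{L'}(\psi_Q)|^2\,dg
\ll\rho^3t^2\,\cS^*\Big(\frac{CD}{t\sqrt\rho},\rho B\Big)+D^4B^{-100}.
\]
Inserting this into~\eqref{eq:whole} and~\eqref{eq:piece} and summing over $Q$ proves both claims.
\end{proof}

\section{The Siegel Eisenstein Series}\label{sec:eisenstein}

\subsection{The Functional Equation}
For $\Phi\in C^\infty(\cL)$ and $\Re s>4$, let
\[
E_g(s,\Phi)=\zeta(s)\zeta(2s-2)\sum_{L\in\cL_g}\Phi(L)H_g(L)^{-s}.
\]
Put $\Phi_s(Z)=\det(1+Z^2)^{-s/2}\Phi(L_Z)$ and $\widehat\Phi_s(\xi)=\int\Phi_s(Z)e(\tr\xi Z)\,dZ$. For rational $Z$, we have $H_1(L_Z)=\mathfrak n(Z)\det(1+Z^2)^{1/2}$, where $\mathfrak n(Z)=[\Z^3+Z\Z^3:\Z^3]$. If $\Phi$ is compactly supported in the set of graphs, Poisson summation gives
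\begin{equation}\label{eq:fourier}
E_1(s,\Phi)=\sum_\xi F_\xi(s)\widehat\Phi_s(\xi),\qquad
F_\xi(s)=\zeta(s)\zeta(2s-2)\sum_{Z\bmod1}\frac{e(\tr\xi Z)}{\mathfrak n(Z)^s},
\end{equation}
where $\xi$ runs over half-integral symmetric matrices.

The Siegel series $F_\xi$ are known. If $\det\xi\neq0$, then $F_\xi$ is a Dirichlet polynomial and
\begin{equation}\label{eq:katsurada}
F_\xi(s)=m_s(\xi)F_\xi(4-s),\qquad m_s(\xi)=\pm|4\det\xi|^{2-s},
\end{equation}
with the minus sign exactly when $\xi$ is definite; see~\cite{Katsurada} or~\cite[Proposition~2.1]{IK}. For singular $\xi$ of content $c$, the reduction formula in~\cite{Mizumoto} and Kaufhold's formula~\cite{Kaufhold} give
\[
F_\xi(s)=
\begin{cases}
\zeta(s-3)\zeta(2s-5),&\text{rank }0,\\
\zeta(2s-5)\sigma_{3-s}(c),&\text{rank }1,\\
\displaystyle L(s-2,\chi_{d})\sum_{i\mid c}i^{3-s}\sum_{j\mid l/i}\mu(j)\chi_d(j)j^{2-s}\sigma_{5-2s}\Big(\frac l{ij}\Big),&\text{rank }2.
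\end{cases}
\]
In the last case, $dl^2$ is the discriminant of the associated binary form, with $d$ fundamental or equal to $1$.

Thus~\eqref{eq:fourier} continues $E_1(s,\Phi)$, with polynomial growth in vertical strips and at most simple poles at $s=4$ and $s=3$. Only $\xi=0$ contributes at $s=4$. Only forms which split over $\Q$ contribute at $s=3$, each nonzero one with a coefficient $O(\sigma_0(c))$. Writing $m\circ n=\frac12(mn^T+nm^T)$, we obtain
\begin{equation}\label{eq:residues}
\operatorname*{Res}_{s=4}E_1\ll|\widehat\Phi_4(0)|,\qquad
\operatorname*{Res}_{s=3}E_1\ll|\widehat\Phi_3(0)|+\sum_{m,n\in\Z^3\smallsetminus0}|\widehat\Phi_3(m\circ n)|.
\end{equation}

The standard intertwining operator is convolution with $|\det Z|^{s-4}$, whose Fourier transform is a meromorphic multiple of $m_s$; see~\cite{Shintani,Ikeda}. Let $\cI_s$ be the multiple of this operator for which
\begin{equation}\label{eq:intertwiner}
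(\cI_s\Phi)_{4-s}(Z)=\int m_s(\xi)\widehat\Phi_s(\xi)e(-\tr\xi Z)\,d\xi.
\end{equation}
It acts on $C^\infty(\cL)$ and commutes with $\mathrm U(3)$. The functional equation of Langlands~\cite{Langlands76}, which holds for smooth sections by~\cite{Lapid}, takes the form
\begin{equation}\label{eq:FE}
E_g(s,\Phi)=E_g(4-s,\cI_s\Phi).
\end{equation}
The scalar here is determined by comparing nonsingular Fourier coefficients using~\eqref{eq:katsurada}.

\subsection{Distant Pairs}
Fix a nonnegative $U\in C_c^\infty(0,\infty)$ with $U\geq1$ on $[1,2]$, and put $U^*(x)=\sum_{i,j\geq1}j^2U(ij^2x)$. Then $U^*(x)\geq1$ for $x\leq1$, $U^*(x)\ll x^{-3/2}$, and $U^*(x)=0$ for large $x$.

\begin{proposition}\label{prop:distant}
Fix $a$, $q$, and $0<\eta\leq\frac1{20}$, and let $\rho=B^{-\eta}$. Suppose that the $y$-supports of $a_Q$ and $a_{Q'}$ are at distance at least $\rho$. For $D\geq B$ and a suitable $\Omega$,
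\begin{multline*}
\int\sum_{L\in\cL_g}U^*\Big(\frac{H_g(L)}D\Big)\ell_L(\psi_g[a_Q,B])\overline{\ell_L(\psi_g[a_{Q'},B])}\,dg\\
\ll\rho^{-C}D^4+\rho^{-C}D^2\int\sum_{L\in\cL_g}\frac{\cM(g,L)^2}{H_g(L)^2}\min\Big(1,\frac{B^2}{DH_g(L)}\Big)^3dg.
\end{multline*}
The exponent $C$ depends on $q$, but not on $a$ or $\eta$.
\end{proposition}

The proof occupies the rest of this section. We may assume that $B$ is large. Cut the two amplitudes and the space $\cL$ smoothly into $O(\rho^{-C})$ pieces of diameter $\rho^2$. It suffices to treat
\[
\Phi(L)=w(L)\,\ell_L(\psi_1)\overline{\ell_L(\psi_2)},\qquad\psi_i=\psi_g[a_i,B],
\]
where $w$, $a_1$, and $a_2$ are such pieces. By Lemma~\ref{lem:psi}(b), we may assume that some $L_\circ\in\supp w$ contains vectors $w_i$ within $O(\rho^2)$ of $\Sigma(a_i)$. Their slopes differ by $\gg\rho$, so $|w_1\wedge w_2|\gg\rho$.

Let $h\in\mathrm{Sp}_6(\R)$ be any bounded element for which $hL_\circ$ is the graph of a bounded matrix. Put $\phi_i=\omega(h)\psi_i$ and $\Phi^h(hL)=J(h,L)^s\Phi(L)$. By~\eqref{eq:jacobian} and~\eqref{eq:chart},
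\begin{equation}\label{eq:Phi-hat}
\widehat{\Phi^h_s}(\xi)=\iint\phi_1(u)\overline{\phi_2(u')}\,\widehat w_s(\xi-\xi_0)\,du\,du',\qquad
\xi_0=\tfrac12(uu^T-u'u'^T),
\end{equation}
where $w_s$ has bounded support and $\partial^\alpha w_s\ll((1+|s|)/\rho^2)^{|\alpha|}$ in vertical strips. The $u$-projection is bi-Lipschitz on $hL_\circ$. So by Lemma~\ref{lem:psi}(b), we may restrict $u$ and $u'$ smoothly to balls of radius $O(\rho^2\sqrt B)$ on which
\begin{equation}\label{eq:transversal}
|u|\asymp|u'|\asymp\sqrt B,\qquad|u\times u'|\gg\rho B.
\end{equation}

\subsection{The Dual Sum}

\begin{lemma}\label{lem:dual}
For $-1\leq\Re s\leq2$ and $L\in\cL$, the function $\cI_s\Phi(L)$ is holomorphic in $s$ and satisfies
\[
\cI_s\Phi(L)\ll\Big(\frac{1+|s|}\rho\Big)^CB^{4-2\Re s}\big(\cM(g,L)^2+Y(g)^{-10}\big).
\]
\end{lemma}

\begin{proof}
By compactness, there is $h\in\mathrm U(3)$ for which both $hL_\circ$ and $hL=L_Z$ are graphs of bounded matrices. By~\eqref{eq:intertwiner} and~\eqref{eq:Phi-hat}, $\cI_s\Phi(L)$ is a bounded holomorphic multiple of
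\[
\iint\phi_1(u)\overline{\phi_2(u')}e(-\tr\xi_0Z)\,\mathcal K\,du\,du',\qquad
\mathcal K=\int m_s(\xi_0+\xi)\widehat w_s(\xi)e(-\tr\xi Z)\,d\xi.
\]
This shows holomorphy. Write $(u,u')=\sqrt B(v,v')$, and let $T$ be the matrix with columns $v$, $v'$, and $v\times v'$. Then $\det T\gg\rho^2$ on~\eqref{eq:transversal}, and the substitution $\xi=T\xi_1T^T$ gives
\[
m_s(\xi_0+\xi)=(\det T)^{4-2s}\,m_s\big(\tfrac B2\operatorname{diag}(1,-1,0)+\xi_1\big).
\]
The last factor is independent of $v$ and $v'$, and it is $O(B^{4-2\Re s}(1+|\xi_1|)^9)$. Hence $\mathcal K$ is smooth in $(v,v')$, and each derivative is bounded by $B^{4-2\Re s}$ times a power of $(1+|s|)/\rho$.

We separate variables by expanding $\mathcal K$, multiplied by the cutoffs to~\eqref{eq:transversal}, as a Fourier integral in $(v,v')$. Multiplication of $\phi_i$ by $e(j\cdot v)$ corresponds to a Heisenberg translation of $\psi_i$ by a vector $(j_1,j_2)/\sqrt B$ of length $|j|/\sqrt B$. This replaces $a_i(v,y)$ by
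\[
a_i(v-j_2/B,y)\,e\big(\Tr(j_1v-yj_2v+yj_2^2/2B)\big).
\]
By~\eqref{eq:chart}, the resulting $u$-integral is $O(((1+|j|)/\rho)^C\cM(g,L))$ for $|j|\leq\sqrt B$. For larger $j$, we use Lemma~\ref{lem:psi}(a) and the decay of the Fourier transform of $\mathcal K$.
\end{proof}

\subsection{The Residues}

\begin{lemma}\label{lem:residues}
Write $Y=Y(g)$. The series $E_g(s,\Phi)$ has polynomial growth in vertical strips and at most simple poles at $s=4$ and $s=3$. The first residue is negligible, and the second is $O(\rho^{-C}B^{1+\epsilon}Y^{3/2+\epsilon})$.
\end{lemma}

\begin{proof}
We first choose a cusp at which to expand. For each $L$, the $y\in V$ for which $L_y$ fails to be transversal to $L$ form a proper subvariety. Indeed, over $\mathbb C$ one of the eight coordinate Lagrangians is transversal to $L$, and these are limits of the $L_y$. Take $\varsigma$ and $h_0$ from~\eqref{eq:reduction}, and take $y_i$ in the $y$-support of $a_i$. By compactness, there are a constant $c>0$ and a bounded $y_*$ such that $L_y$ is uniformly transversal to $h_0L_\circ$, $h_0L_{y_1}$, and $h_0L_{y_2}$ whenever $|y-y_*|\leq c$.

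The set $\varsigma^{-1}\Gamma(1,0)$ has slopes dense in $V$ and is stable under a lattice of translations $n(x)$. It therefore contains a vector $(p,u)$ with $|p/u-Yy_*|\leq c$ and with $u$ in a fixed finite subset of $K^\times$. Then $\dd(Y)^{-1}(p,u)=Y^{1/2}(yu,u)$ with $|y-y_*|\leq c$. Choose a bounded $h_1\in G$ taking $(yu,u)$ to $(1,0)$, and put $h=h_1h_0$. We find that
\[
g=\gamma\,n(x)\dd(1/Y)h\qquad(\gamma\in\Gamma,\ x\in V),
\]
and that $hL_\circ$, $hL_{y_1}$, and $hL_{y_2}$ are graphs of bounded matrices.

The element $n(x)\dd(1/Y)$ takes $L_Z$ to $L_{x+Z/Y}$ and expands $u$-volume by $Y^{3/2}$. So $E_g(s,\Phi)$ has the expansion~\eqref{eq:fourier} with $\widehat\Phi_s(\xi)$ replaced by $e(\tr\xi x)Y^{3s/2-6}\widehat{\Phi^h_s}(\xi/Y)$. On~\eqref{eq:transversal}, the two nonzero eigenvalues of $\xi_0$ have size $\gg\rho^2B$, so the terms $\xi=0$ in~\eqref{eq:residues} are negligible. It remains to prove that
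\begin{equation}\label{eq:split-sum}
\sum_{m,n\neq0}\big|\widehat{\Phi^h_3}(m\circ n/Y)\big|\ll\rho^{-C}B^{1+\epsilon}Y^{3+\epsilon}.
\end{equation}

By Lemma~\ref{lem:psi}(c), we may take $\phi_i$ to be of the form~\eqref{eq:psi} at the point $\gamma n(x)\dd(1/Y)$. Its derivatives $B^{-|\alpha|/2}\partial^\alpha\phi_i$ have the same form. Let $\phi^*(u)$ be the supremum of $|\phi_1|+|\phi_2|$ on a ball of radius $\rho^{-C}B^{-1/2}$ about $u$. Lemma~\ref{lem:psi}(d) and the Sobolev inequality give
\begin{equation}\label{eq:phi-star}
\phi^*(u)^2\ll\rho^{-C}Y^3(BY)^\epsilon,\qquad
\sum_\Box\sup_\Box(\phi^*)^2\ll\rho^{-C}B^3,
\end{equation}
where $\Box$ runs over a grid of cubes of side $B^{-1/2}$.

In~\eqref{eq:Phi-hat}, we may assume that $(u+u')\circ(u-u')=2m\circ n/Y+O(\rho^{-3})$. Diagonalize both sides and compare their linear factors. After possibly exchanging $m$ and $n$, the point $(u,u')$ lies within $\rho^{-C}B^{-1/2}$ of the curve
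\[
z\mapsto(2Y)^{-1/2}(zm+n/z,\ zm-n/z),\qquad z\in\R^\times.
\]
This curve has codimension five, and its speed is $O(\sqrt B)$ with respect to $dz/|z|$. By the symmetry $n\mapsto-n$, the left side of~\eqref{eq:split-sum} is therefore
\[
\ll1+\rho^{-C}B^{-2}\int\sum_{0<|zm|,\,|n/z|\ll\sqrt{BY}}\phi^*\Big(\frac{zm+n/z}{\sqrt{2Y}}\Big)^2\frac{dz}{|z|}.
\]
By symmetry again, we may suppose that $1\leq z\ll\sqrt{BY}$.

Let $\mathcal N(z)$ count the $(i,j)\in\Z^2$ with $|zi|\leq C\sqrt{BY}$ and $|zi+j/z|\leq C\sqrt{Y/B}$. The inner sum has $O(B^3Y^3)$ terms. Taking differences in each coordinate shows that at most $\mathcal N(z)^3$ of them fall in any one cube. By~\eqref{eq:phi-star}, the inner sum is thus
\[
\ll\rho^{-C}(BY)^\epsilon B^3\min(\mathcal N(z)^3,Y^6).
\]
The parallelogram defining $\mathcal N(z)$ has area $\asymp Y$, so $\mathcal N(z)\ll Y+1/\lambda_1$, where $\lambda_1$ is its first minimum. Suppose that $z\asymp z_0$ and $\mathcal N(z)\geq\alpha Y$ with $\alpha$ large. Then some $(i,j)\neq0$ satisfies
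\[
i\ll\frac{\sqrt{BY}}{\alpha Yz_0},\qquad z^2i+j\ll\frac{z_0}{\alpha\sqrt{BY}}\ll\frac1\alpha.
\]
The second condition forces $i\neq0$. Summing over $i$, we see that these $z$ have measure $O(\alpha^{-2}Y^{-1})$ for $dz/z$. Summing over dyadic $\alpha$ gives
\[
\int_{z\asymp z_0}\min(\mathcal N(z)^3,Y^6)\frac{dz}z\ll Y^3+\sum_\alpha\frac{\min(\alpha^3Y^3,Y^6)}{\alpha^2Y}\ll Y^3.
\]
There are $O(\log BY)$ dyadic values of $z_0$, and~\eqref{eq:split-sum} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:distant}]
By Mellin inversion,
\[
\sum_{L\in\cL_g}U^*\Big(\frac{H_g(L)}D\Big)\Phi(L)=\frac1{2\pi i}\int_{(5)}\widetilde U(s)D^sE_g(s,\Phi)\,ds.
\]
We shift to $\Re s=-1$. Since $Y(g)^2$ is integrable, Lemma~\ref{lem:residues} shows that the poles contribute $O(D^4+\rho^{-C}D^3B)$ after integration over $g$. On the new line, we apply~\eqref{eq:FE} and integrate term by term. For the terms with $H=H_g(L)\leq B^2/D$, we shift back to $\Re s=2$, which crosses no pole of $\zeta(4-s)\zeta(6-2s)$. By Lemma~\ref{lem:dual}, each term is
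\[
\ll\rho^{-C}\frac{D^2}{H^2}\min\Big(1,\frac{B^2}{DH}\Big)^3\big(\cM(g,L)^2+Y(g)^{-10}\big).
\]
By~\eqref{eq:count}, the terms $Y(g)^{-10}$ contribute $O(\rho^{-C}B^4)$. As $B\leq D$, this completes the proof.
\end{proof}

\section{An Upper Bound for $\cS$}\label{sec:iteration}

For $0\leq\beta<\frac13$, let $\mathrm H(\beta)$ be the statement that, for every $a$ and $\epsilon>0$,
\begin{equation}\label{eq:H}
\cS(a;D,B)\ll_{a,\epsilon}\big(D^4+D^{4-4\beta}B^{2-2\beta}\big)B^\epsilon\qquad(D>0,\ B\geq1).
\end{equation}
We use Lemma~\ref{lem:maximal} to pass from $\cS$ to $\cS^*$ without further comment. Taking $\rho=B^{\delta-1}$ in~\eqref{eq:rescale1} and inserting~\eqref{eq:trivial} gives $\cS\ll D^4B^{2+C\delta}$. Hence $\mathrm H(0)$ holds.

\begin{proposition}\label{prop:step}
$\mathrm H(\beta)$ implies $\mathrm H(\beta')$, where $\beta'=(1-\beta)/(4-6\beta)$.
\end{proposition}

\begin{proof}
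Note that $\beta<\beta'<\frac13$. The two terms in $\mathrm H(\beta')$ agree at $D=B^\theta$, where
\[
\theta=\frac{1-\beta'}{2\beta'}=\frac{3-5\beta}{2-2\beta}>1.
\]
Let $\vartheta\geq0$ be the least number for which $\mathrm H(\beta')$ holds with $B^{\vartheta+\epsilon}$ in place of $B^\epsilon$. By $\mathrm H(0)$, it is at most $2$. Suppose that $\vartheta>0$.

First let $D\geq B^\theta$, and put $\rho=B^{-\eta}$. We majorize the condition $H_g(L)\leq D$ by $U^*$, write $a=\sum a_Q$, and expand the square. Each $Q$ has $O(1)$ neighbors to which Proposition~\ref{prop:distant} does not apply. These near pairs contribute
\[
\ll\sum_{j\geq-C}2^{3j/2}\sum_Q\cS(a_Q;2^{-j}D,B).
\]
For any $D_0>0$, \eqref{eq:rescale2} and the definition of $\vartheta$ give
\[
\sum_Q\cS(a_Q;D_0,B)\ll\Big(D_0^4+D_0^{4-4\beta'}B^{2-2\beta'}\rho^2\sum_tt^{4\beta'-1}\Big)(\rho B)^{\vartheta+\epsilon}.
\]
Here $\rho^2\sum_tt^{4\beta'-1}\ll1$ and $4-4\beta'>\frac32$. So the near pairs contribute $O(D^4B^{(1-\eta)\vartheta+\epsilon})$.

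For the distant pairs, we use Proposition~\ref{prop:distant}, split $H_g(L)$ dyadically, and apply $\mathrm H(\beta)$ with $\epsilon=\vartheta/4$. Since $2<4-4\beta\leq4$, the range $H_g(L)\asymp B^2/D$ dominates. These pairs contribute
\[
\ll\rho^{-C}B^{\vartheta/4}\big(D^4+D^{4\beta}B^{6-10\beta}\big)\ll D^4B^{\vartheta/4+C\eta},
\]
by the choice of $\theta$. The exponent $C$ is independent of $a$ and $\eta$, so we may fix $\eta$ with $C\eta\leq\vartheta/4$. As $\cS$ increases with $D$, we have found $\vartheta_1<\vartheta$ such that, for all $a$ and $D$,
\begin{equation}\label{eq:large-D}
\cS(a;D,B)\ll(D+B^\theta)^4B^{\vartheta_1}.
\end{equation}

Now let $D\leq B^\theta$, and put $B_1=(D^2B)^{\beta'}\leq B$. Observe that
\[
D^{4-4\beta'}B^{2-2\beta'}=D^4(B/B_1)^2.
\]
If $B_1\leq B^\epsilon$, then $\mathrm H(0)$ gives the bound in $\mathrm H(\beta')$. Otherwise, apply~\eqref{eq:rescale1} with $\rho=B_1/B$, so that $D/\sqrt\rho=B_1^\theta$. We bound each term both by~\eqref{eq:large-D} and by the definition of $\vartheta$. Since $4-4\beta'\geq\frac83$, this gives
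\[
\cS(a;D,B)\ll\frac{D^4B^\epsilon}{\rho^2}\sum_t\min\big(t^2B^{\vartheta_1},\,t^{-2/3}B^\vartheta\big)
\ll D^{4-4\beta'}B^{2-2\beta'}B^{(\vartheta_1+3\vartheta)/4+\epsilon}.
\]
Together with~\eqref{eq:large-D}, this contradicts the minimality of $\vartheta$.
\end{proof}

Starting from $0$, the values $\frac14,\frac3{10},\frac7{22},\ldots$ of $\beta$ increase to the fixed point $\frac13$. For $D\geq B$, the bound~\eqref{eq:H} is $O(D^4B^{2-6\beta+\epsilon})$. This proves Theorem~\ref{thm:S}.

\section{Sharp Cutoff Result}\label{sec:sharp}

\subsection{Sums Along Lines}
Theorem~\ref{thm:mean-square} is a special case of the next estimate.

\begin{proposition}\label{prop:lines}
Let $X^{2/3}\leq M\leq X^{3/4}$ and $\Nm\fb\leq\Delta\leq X^{1/40}$. Let $W$ be supported in $[\frac12,2]$ with $W^{(j)}\ll_j\Delta^j$. For each $\epsilon>0$ there is $C$ such that
\[
\sum_{\substack{\kappa\in\cO/\Z\\|\kappa^0|\leq M}}
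\Big|\sum_{\mu\in\kappa+\Z}\lambda(\mu\fb^{-1})W\Big(\frac{r(\mu)}X\Big)\Big|^2\ll\Delta^CM^2X^{1+\epsilon}.
\]
\end{proposition}

\begin{proof}
Take the family of Lemma~\ref{lem:family}, and put $B=X/M\leq\sqrt M$. Let $V_0\subset V$ be the plane of trace zero, and consider the rational Lagrangian
\[
L_*=\{(p,u):p\in V_0,\ u\in\R\}.
\]
The functional $\ell_{L_*}$ is a constant multiple of integration along $\R\subset V$. For $x\in V_0$, the element $g_x=n(x)\dd(1/M)$ fixes $L_*$, and $H_{g_x}(L_*)\asymp\sqrt M$.

An element of $\mathrm{SL}_2(K)$ which fixes $L_*$ has bottom row $(c,d)$ with $cV_0\subset\R$ and $d\in\Q$. Since $K$ is a field, $c=0$. The stabilizer $\Gamma_*$ of $L_*$ in $\Gamma'$ therefore contains $n(\Lambda_0)$ with index at most two, where $\Lambda_0$ is a lattice in $V_0$ of covolume $\gg1$.

In $\cS^*$, we keep only the orbit $\Gamma'L_*$ and unfold to $\Gamma_*\backslash G$. We then restrict to $g=g_xh$, with $h$ in a small fixed ball about the identity. Conjugation by $\dd(1/M)^{-1}$ expands $n(V_0)$ by the factor $M$, so the image of $M^2\,dx\,dh$ is bounded by a multiple of Haar measure. We remove $h$ by Lemma~\ref{lem:psi}(c). For any amplitude which is regular with $R=\Delta$, Theorem~\ref{thm:S} and Lemma~\ref{lem:maximal} now give
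\begin{equation}\label{eq:torus}
\int_{V_0/\Lambda_0}|\ell_{L_*}(\psi_{g_x}[a,B])|^2\,dx\ll\Delta^C\Big(1+\frac{\cS^*(C\sqrt M,B)}{M^2}\Big)\ll\Delta^CX^\epsilon.
\end{equation}

It remains to choose $a$. Take a Schwartz function $\Psi$ on $V_0$ with compactly supported Fourier transform and $|\Psi|\geq1$ on the unit ball. Let $T_v(\kappa)$ be a Taylor polynomial of large fixed degree for $\kappa\mapsto\nu(v+\kappa)^{-1}$. Define $b\in C_c^\infty(\R^+\times V_0)$ by
\[
\int_{V_0}b(v,y_1)e(-\Tr\kappa y_1)\,dy_1=W(v)\Psi(\kappa)T_v(\kappa/B).
\]
Let $\varpi_0\in C_c^\infty(\R)$ equal $1$ near $0$. Choose a regular $a$ which, for $u,y_0\in\R$ and $y_1\in V_0$, vanishes when $u<0$ and satisfies
\[
a(u,y_0+y_1)=u\,\varpi_0(y_0)\,b(u^2/2,y_1)\qquad(u>0).
\]
Insert (T3) into~\eqref{eq:psi}, integrate over $u\in\R$, and put $v=u^2/2B$. The $y_0$-integral is $\widehat\varpi_0(3B(r(\mu)/X-v))$. Since $\varpi_0=1$ near $0$, the $v$-integral evaluates the other factors at $v=r(\mu)/X$, with a factor $1/3B$ and a negligible error. As $\mu/X=r(\mu)/X+\mu^0/MB$, the factor $T_v$ cancels $\nu(\mu/X)$ up to a large power of $B^{-1}$. Thus $\ell_{L_*}(\psi_{g_x}[a,B])$ equals
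\[
\frac{c\,(\Nm\fb)^{-C}}{M^{3/2}B^{1/2}}\sum_{\mu\in\cO}\lambda(\mu\fb^{-1})W\Big(\frac{r(\mu)}X\Big)\Psi\Big(\frac{\mu^0}M\Big)e(-\Tr\mu^0x)+O(1),
\]
with $|c|\asymp1$ independent of $x$. The value of $\mu^0$ determines the class of $\mu$ in $\cO/\Z$, and $M^3B=M^2X$. The proposition follows from~\eqref{eq:torus} and Parseval's identity.
\end{proof}

\subsection{Base Change}
We now prove Theorem~\ref{thm:main}. By linearity, we may assume that $f(z)=f_0(dz)$ with $f_0$ a newform and $d\mid N$. Let $\Pi$ be the base change of $f_0$ to $K$. It exists by~\cite{Langlands80} when $K$ is Galois and by~\cite{JPSS} otherwise. By strong multiplicity one, $\Pi$ and $f_0$ have the same base change to the Galois closure of $K$, which is reached by cyclic steps. Hence $\Pi$ is tempered at every place, by Deligne's theorem, and it is a discrete series at each real place. In particular, $\Pi$ is cuspidal.

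There is a fixed multiple $N_0$ of $N$ such that $\lambda(\mathfrak p^j)$ is the $p^j$-th Hecke eigenvalue of $f_0$ whenever $\Nm\mathfrak p=p\nmid N_0$. Put $S=N_0\operatorname{disc}(P_\kappa)$. If $p\nmid S$, then at most one prime above $p$ divides $n+\kappa$, and it has degree one. Write $(n+\kappa)=\mathfrak a_0\mathfrak a_1$ with $\mathfrak a_0\mid S^\infty$ and $(\mathfrak a_1,S)=1$. Then $A(|P_\kappa(n)|)=A(\Nm\mathfrak a_0)\lambda(\mathfrak a_1)$. Removing the coprimality condition with the inverse Euler factors at $S$, we obtain
\begin{equation}\label{eq:convolution}
A(|P_\kappa(n)|)=\sum_{\fb\mid S^\infty}c_\kappa(\fb)\,\lambda\big((n+\kappa)\fb^{-1}\big),\qquad c_\kappa(\fb)\ll(\Nm\fb)^\epsilon.
\end{equation}
Only ideals with $\Nm\fb\ll X^3$ occur. Since $S\ll X^4$, there are $O(X^\epsilon)$ of them for each $\kappa$.

Let $\Delta=X^{\delta_0}$ with $\delta_0$ small. The condition $\fb\mid n+\kappa$ confines $n$ to one class modulo an integer which is at least $(\Nm\fb)^{1/3}$. So the terms of~\eqref{eq:convolution} with $\Nm\fb>\Delta$ contribute $O(X^{1+\epsilon}\Delta^{-1/3})$ to the sum over $n\leq X$. Next, $r(n+\kappa)=n+O(X^{2/3})$. With an error $O(X^{1+\epsilon}/\Delta)$, we may therefore replace the cutoff by $O(\log X)$ weights $W(r(n+\kappa)/X')$, with $X/\Delta\leq X'\leq X$ and $W$ as in Proposition~\ref{prop:lines}.

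Apply that proposition with $M\asymp X^{2/3}$ and $\epsilon=\eta/2$ to each $X'$ and each $\fb$ of norm at most $\Delta$. By Chebyshev's inequality, all of the resulting sums are at most $X/\Delta$ in absolute value, except for $\kappa$ in $O(\Delta^CX^{1/3+\eta/2})$ classes. Choose $\delta_0$ with $C\delta_0\leq\eta/2$. For every other $\kappa$, we have
\[
\sum_{n\leq X}A(|P_\kappa(n)|)\ll X^{1+\epsilon}\Delta^{-1/3}.
\]
This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:main}, write $F(n,m)=\Nm(n+m\alpha)$ and choose the norm so that $|\alpha|=1$. The elements $m\alpha$ are distinct modulo $\Z$. Apply Theorem~\ref{thm:main} with $\eta/2$ in place of $\eta$, and use Deligne's bound for the exceptional $m$.

\begin{remark}
The restriction $M\geq X^{2/3}$ in Proposition~\ref{prop:lines} arises twice. The functional equation shortens the sum over Lagrangians only when $D>B$, and our bound $D^3B$ for the pole at $s=3$ is acceptable only when $D\geq B$. To treat an individual cubic in this way, one would need Proposition~\ref{prop:lines} for some $M\leq X^{1/2-\delta}$.
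\end{remark}

\end{document}
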